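\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Minimal submanifolds with the constant ratio property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{Key words and phrases:} {\small\em Constant ratio property, helix submanifold, minimal submanifold, special Lagrangian submanifold, Killing vector field.}

\begin{abstract}
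A Euclidean submanifold has the \emph{constant ratio property} with respect to a constant vector field, or is a \emph{helix}, if its tangent spaces make a constant angle with a fixed direction. Di Scala and Ruiz-Hern\'andez proved that minimal helices that are ruled or complex are cylinders, which left open whether there are any nontrivial minimal helices. We show that there are, for every angle. Given $\theta\in(0,\pi/2)$ and $m\geq6$, we construct a properly embedded minimal helix $\R^m\to\R^{2m}$ of angle $\theta$ that lies in no hyperplane and is not even locally a product. For $\theta=\pi/4$ we obtain area-minimizing examples in every dimension $m\geq3$, and this bound is optimal. More generally, we realize any prescribed constant angles in $(0,\pi/2)$ with a subspace of any dimension. We also show that every minimal cone gives rise to a nontrivial minimal helix, characterize the normal bundles that are helices with respect to a diagonal direction, and obtain minimal submanifolds with the constant ratio property with respect to Killing vector fields.
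\end{abstract}

\section{Introduction}

Let $f\colon M^m\to N^n$ be an isometric immersion and let $\mathcal Z$ be a vector field on $N^n$. Following Manfio, Tojeiro and Van der Veken \cite{mtv}, we say that $f$ has the \emph{constant ratio property} with respect to $\mathcal Z$ if the angle between $\mathcal Z$ and the tangent spaces of $f$ is constant. The basic case is that of a constant unit vector $d$ in $\R^n$, and then $f$ is also called a \emph{helix}.

Helices are plentiful. By Theorem~5 of \cite{mtv}, one obtains a helix by taking any Euclidean submanifold together with a local function whose gradient has constant length, and forming the graph of that function. Up to degenerate cases, all helices arise locally in this way. It is much less clear how the property interacts with curvature conditions, and the first question of this kind is: which helices are minimal?

There are trivial examples. A minimal submanifold may be contained in a hyperplane orthogonal to $d$, or be a cylinder with rulings parallel to $d$. Combining the two gives any angle. In all these cases the tangent component of $d$ is a constant vector. One expects nothing else, since a minimal submanifold is locally determined by functions of $m-1$ variables, whereas the constancy of the angle is a further equation in $m$ variables.

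The known results support this expectation. Helices of arbitrary codimension were studied by Di Scala and Ruiz-Hern\'andez in \cite{dr1} and \cite{dr2}, and submanifolds that are helices for a whole subspace of directions by Di Scala in \cite{ds}. The article \cite{dr3} is devoted to the minimal case. Its main theorem states that a substantial minimal helix is a cylinder if it is \emph{ruled}, in the sense that the integral curves of the tangent component of $d$ are straight lines. It is also shown there that a complex helix in $\C^n$ splits off a complex line. Minimal helices of dimension two or codimension one are trivial as well (see Lemma~\ref{le:bochner}). The general case was left open and, to our knowledge, has remained so. The related class of minimal submanifolds with constant Jordan angles was investigated by Jost, Xin and Yang \cite{jxy} in connection with the Bernstein problem.

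In this article we settle the question by showing that nontrivial minimal helices exist. The simplest one is
\begin{equation}\label{eq:first}
f(u,v,t)=\Big(ue^{it},\;ve^{-it},\;\tfrac12(v^2-u^2)+it\Big)\in\C^3 .
\end{equation}
The real and imaginary parts of its last coordinate have orthogonal gradients, with squared lengths $s/(1+s)$ and $1/(1+s)$, where $s=u^2+v^2$. These add up to one, so $f$ makes the constant angle $\pi/4$ with $(0,0,1+i)$.

Our first main result, Theorem~\ref{thm:screw}, turns this cancellation into a general construction. It produces a nontrivial minimal helix out of any minimal cone, so that locally such helices depend on arbitrary functions. It also yields, for every $m\geq3$, a properly embedded area-minimizing helix $\R^m\to\R^{2m}$ that lies in no hyperplane and has no local product structure (Corollary~\ref{cor:slag}). A second source of examples is given by Theorem~\ref{thm:normal}, which characterizes the submanifolds whose normal bundles are helices with respect to a diagonal direction.

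All these examples have angle $\pi/4$. Our second main result, Theorem~\ref{thm:angles}, shows that there is in fact no restriction on the angle. Given any $\theta_1,\dots,\theta_k\in(0,\pi/2)$, there is a properly embedded minimal submanifold, again substantial and irreducible, whose tangent spaces make the constant angles $\theta_1,\dots,\theta_k$ with a fixed $k$-plane. The proof rests on the fact that a product of minimal helices remains minimal under a family of nonconformal linear maps. As an application, we obtain minimal submanifolds with the constant ratio property with respect to Killing vector fields, such as the rotational ones considered in \cite{mtv}.

Some of our examples were already known as minimal submanifolds. The immersion \eqref{eq:first} is congruent to the normal bundle of the helicoid, which is special Lagrangian by a theorem of Harvey and Lawson \cite{hl}. It belongs, together with the other examples of Corollary~\ref{cor:slag} with $k=1$, to the family that Joyce \cite{jo} obtained by evolving affine quadrics, and the form of the map in Theorem~\ref{thm:screw} is modelled on that family. That these submanifolds have constant angle seems not to have been noticed.

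We do not decide whether nontrivial minimal helices exist in codimension two. We do prove that codimension three is optimal among minimal submanifolds that, like \eqref{eq:first}, make the angle $\pi/4$ with two orthogonal directions.

\section{Some basic lemmas}

All manifolds are connected. For an isometric immersion $f\colon M^m\to\R^n$ we write $\alpha$ for the second fundamental form and $A_\xi$ for the shape operators. A constant unit vector $d$ decomposes along $f$ as $d=f_*d^T+d^\perp$. Then $d^T$ is the gradient of the height function $\<f,d\>$, and
\begin{equation}\label{eq:hess}
\nabla_Xd^T=A_{d^\perp}X .
\end{equation}
We say that $f$ is a \emph{helix of angle $\theta$} with respect to $d$ if $\|d^T\|=\cos\theta$ everywhere. By \eqref{eq:hess}, $f$ is a helix if and only if $A_{d^\perp}d^T=0$ (cf.\ Lemma~2 of \cite{mtv}). Recall also that $f$ is minimal if and only if its components are harmonic, and that it is then real analytic.

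The first lemma collects known obstructions (cf.\ \cite{dr3}). We include the short proof. Here $\|A\|$ denotes the Hilbert--Schmidt norm.

\begin{lemma}\label{le:bochner}
Let $f\colon M^m\to\R^n$ be a minimal helix of angle $\theta\in(0,\pi/2)$ with respect to $d$, and let $X_1,\dots,X_m$ be an orthonormal tangent frame. Then
\begin{equation}\label{eq:bochner}
\|A_{d^\perp}\|^2=\sum_{i=1}^m\|\alpha(X_i,d^T)\|^2 .
\end{equation}
If $m\leq2$ or $n=m+1$, then $f$ is totally geodesic.
\end{lemma}

\begin{proof}
The height function is harmonic, its gradient has constant length and its Hessian is $A_{d^\perp}$. Bochner's formula gives $\|A_{d^\perp}\|^2=-\operatorname{Ric}(d^T,d^T)$, which is \eqref{eq:bochner} by the Gauss equation.

If $m\leq2$, the traceless operator $A_{d^\perp}$ has a kernel and so vanishes. Hence $\alpha(\cdot,d^T)=0$ by \eqref{eq:bochner}, and minimality gives $\alpha=0$. If $n=m+1$, then $A_{d^\perp}d^T=0$ means that $\alpha(\cdot,d^T)=0$, and \eqref{eq:bochner} gives $A_{d^\perp}=0$.
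\end{proof}

The following notion covers all the trivial situations at once.

\begin{definition}\label{def:split}
An immersion $f\colon M^m\to\R^n$ \emph{splits} if there is a subspace $V\subset\R^n$, different from $0$ and $\R^n$, such that the orthogonal projection onto $V$ preserves $f_*T_xM$ for all $x$ in some nonempty open set.
\end{definition}

If $f$ does not split, then no open piece of it lies in a hyperplane, is a cylinder, or is an extrinsic product. In particular, $d^T$ is a constant vector for no $d\neq0$.

\begin{lemma}\label{le:split}
Let $f\colon M^m\to\R^n$ be real analytic. Suppose that at some point $x$ the values of $\alpha$ span the normal space, and that there is an orthogonal decomposition $T_xM=\R^p\oplus E$ with the following properties.
\begin{itemize}
\item[(i)] $E$ is the common kernel of some family of shape operators.
\item[(ii)] There are an orthonormal basis $e_1,\dots,e_p$ of $\R^p$ and nonzero vectors $\tau_1,\dots,\tau_p$ spanning $E$ such that each $S_j=e_j\otimes\tau_j+\tau_j\otimes e_j$ is a shape operator.
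\item[(iii)] The list $\tau_1,\dots,\tau_p$ cannot be divided into two nonempty, mutually orthogonal parts.
\end{itemize}
Then $f$ does not split.
\end{lemma}

\begin{proof}
Let $\Pi$ be an orthogonal projection of $\R^n$ that preserves the tangent spaces on an open set. By analyticity it preserves all tangent spaces, and hence all normal spaces. Differentiating $\Pi Y$, for a tangent vector field $Y$, gives
\begin{equation}\label{eq:Pi}
\alpha(X,\Pi Y)=\Pi\,\alpha(X,Y).
\end{equation}
The right-hand side is symmetric in $X$ and $Y$, so $\Pi$ commutes with all shape operators.

By (i), $\Pi$ preserves $E$ and $\R^p$. The restriction of $S_j^2$ to $\R^p$ is $\|\tau_j\|^2e_j\otimes e_j$, so $e_j$ is an eigenvector of $\Pi$. Then $\tau_j=S_je_j$ is an eigenvector with the same eigenvalue, and by (iii) this eigenvalue does not depend on $j$. Thus $\Pi$ is either $0$ or the identity on $T_xM$. By \eqref{eq:Pi}, it acts in the same way on the normal space.
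\end{proof}

\section{Minimal helices of angle $\pi/4$}

We endow $\C^n$ with its real inner product. Let $H_1,\dots,H_k$ be commuting Hermitian endomorphisms of $\C^n$. For $t\in\R^k$ and $z\in\C^n$ put
\[
H_t=\sum_a t_aH_a,\qquad q_a(z)=\tfrac12\<H_az,z\>,\qquad q=(q_1,\dots,q_k).
\]
Indices $a,b,c,e$ range from $1$ to $k$.

\begin{theorem}\label{thm:screw}
Let $N^p$ be a minimal submanifold of $\C^n$ such that, at every $z\in N^p$ and for all $a,b$,
\begin{itemize}
\item[(i)] $H_az$ and $H_aH_bz$ are tangent to $N^p$;
\item[(ii)] $iH_az$ is normal to $N^p$;
\item[(iii)] the bilinear form $\<H_a\,\cdot,\cdot\>$ is traceless on $T_zN$.
\end{itemize}
Then the map $f\colon N^p\times\R^k\to\C^n\times\C^k$ given by
\begin{equation}\label{eq:screw}
f(z,t)=\big(e^{iH_t}z,\;-q(z)+it\big)
\end{equation}
is a minimal immersion. It is a helix of angle $\pi/4$ with respect to every unit vector in either of the $k$-planes
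\[
Q_\pm=\{0\}\times(1\pm i)\R^k .
\]
\end{theorem}

By (i), $B_a=H_az$ is a tangent vector field on $N^p$, namely the gradient of $q_a$. Set
\[
\Gamma_{ab}=\<B_a,B_b\>,\qquad P=(I+\Gamma)^{-1},\qquad W=\det(I+\Gamma).
\]
The symbols $\nabla$, $\dv$ and $\Delta_N$ will refer to the metric $g_N$ of $N^p$. The proof of the theorem uses the following identities.

\begin{lemma}\label{le:piola}
Under the assumptions of Theorem~\ref{thm:screw},
\begin{equation}\label{eq:piola}
\nabla\log W=2\sum_{a,b}P_{ab}H_aH_bz
\quad\text{and}\quad
\dv\Big(\sum_aWP_{ab}B_a\Big)=0\ \text{ for every }b.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Gamma_{ab}=\<H_aH_bz,z\>$ and $H_aH_b$ is Hermitian, (i) gives $\nabla\Gamma_{ab}=2H_aH_bz$. The first formula follows.

The functions $C_{abc}=B_a(\Gamma_{bc})=2\<H_aH_bH_cz,z\>$ are symmetric in all three indices. We have
\[
B_a(W)=W\sum_{c,e}P_{ce}C_{ace},\qquad
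B_a(P_{ab})=-\sum_{c,e}P_{ac}C_{ace}P_{eb},
\]
and $\dv B_a=0$ by (iii). Hence the divergence in \eqref{eq:piola} equals
\[
W\sum_{a,c,e}C_{ace}\big(P_{ab}P_{ce}-P_{eb}P_{ac}\big),
\]
which vanishes by the symmetry of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:screw}]
The maps $e^{iH_t}$ are unitary. By (ii), the two factors of $N^p\times\R^k$ are orthogonal in the metric induced by $f$, which is therefore
\[
g=\Big(g_N+\sum_adq_a^2\Big)+\sum_{a,b}(I+\Gamma)_{ab}\,dt_a\,dt_b .
\]
In particular, $f$ is an immersion. Each of the two blocks has determinant $W$ relative to the product metric, so the volume element of $g$ is $W\,d\mathrm{vol}_N\,dt$. Inverting the blocks, the $g$-gradient of a function $u(z,t)$ is
\begin{equation}\label{eq:grad}
\grad u=\nabla u-\sum_{a,b}P_{ab}\,B_b(u)\,B_a+\sum_{a,b}P_{ab}\,\frac{\partial u}{\partial t_b}\,\frac{\partial}{\partial t_a}.
\end{equation}
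Using the second formula in \eqref{eq:piola}, we find that the Laplacian of $g$ is
\begin{equation}\label{eq:lap}
\Delta u=\Delta_Nu+\<\nabla\log W,\nabla u\>-\sum_{a,b}P_{ab}\,B_aB_b(u)+\sum_{a,b}P_{ab}\frac{\partial^2u}{\partial t_a\partial t_b}.
\end{equation}

Apply \eqref{eq:lap} to $u=e^{iH_t}z$, and write $Y=e^{iH_t}\sum_{a,b}P_{ab}H_aH_bz$. The first term vanishes because $N^p$ is minimal. The second is $2Y$ by \eqref{eq:piola}. The third and the fourth are each equal to $-Y$. Thus $e^{iH_t}z$ is harmonic.

The functions $t_a$ are harmonic by \eqref{eq:lap}. Since $I-P\Gamma=P$, formula \eqref{eq:grad} gives $\grad q_b=\sum_aP_{ab}B_a$, so $q_b$ is harmonic by \eqref{eq:piola}. This shows that $f$ is minimal.

Finally,
\begin{equation}\label{eq:gram}
\begin{gathered}
g(\grad q_a,\grad q_b)=(I-P)_{ab},\qquad g(\grad t_a,\grad t_b)=P_{ab},\\
g(\grad q_a,\grad t_b)=0 .
\end{gathered}
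\end{equation}
For a unit vector $\omega\in\R^k$, the height function in the direction of $(0,(1\pm i)\omega)/\sqrt2$ is $\<-q\pm t,\omega\>/\sqrt2$. By \eqref{eq:gram}, its gradient has squared length $1/2$.
\end{proof}

\begin{remark}\label{re:cones}
The hypotheses are easy to satisfy. Let $C_j\subset\R^{n_j}\subset\C^{n_j}$, $1\leq j\leq r$, be minimal cones of dimensions $p_j$, and let $a_j\in\R^k$ satisfy $\sum_jp_ja_j=0$. Take $N=C_1\times\dots\times C_r$, and let $H_t$ act on $\C^{n_j}$ as multiplication by $\<a_j,t\>$. Then (i)--(iii) hold.

In particular, \emph{every} minimal cone $C\subset\R^n$ gives rise to the minimal helix
\[
(x,y,t)\in C\times C\times\R\;\longmapsto\;\Big(e^{it}x,\;e^{-it}y,\;\tfrac12(\|y\|^2-\|x\|^2)+it\Big).
\]
The tangent component of $d=(0,0,1+i)/\sqrt2$ is not a constant vector. Indeed, by \eqref{eq:gram}, its inner product with $(0,0,i)$ is $(1+\|x\|^2+\|y\|^2)^{-1}/\sqrt2$.
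\end{remark}

\subsection{The special Lagrangian case}

When the cones in Remark~\ref{re:cones} are lines, we obtain complete examples. We use the following result of Harvey and Lawson \cite{hl}: a connected, oriented, minimal Lagrangian submanifold of $\C^m$ is special Lagrangian for some phase. It is therefore calibrated, and so is area-minimizing.

\begin{corollary}\label{cor:slag}
Let $a_1,\dots,a_p$ be nonzero vectors that span $\R^k$, have sum zero, and cannot be divided into two nonempty, mutually orthogonal parts. Put $m=p+k$. Then
\begin{equation}\label{eq:slag}
f(x,t)=\Big(x_1e^{i\<a_1,t\>},\dots,x_pe^{i\<a_p,t\>},\;-\tfrac12\sum_{j=1}^px_j^2a_j+it\Big)
\end{equation}
is a proper area-minimizing embedding of $\R^p\times\R^k$ into $\C^m$. It does not split, and it is a helix of angle $\pi/4$ with respect to every unit vector of $Q_+$ and of $Q_-$.

Such vectors $a_j$ exist whenever $m\geq2k+1$. Consequently, there are minimal helices of dimension $m$ that do not split if and only if $m\geq3$.
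\end{corollary}

\begin{proof}
Theorem~\ref{thm:screw} applies with $N=\R^p$. Both $t$ and $x$ can be recovered from $f(x,t)$ by smooth functions defined on all of $\C^m$, so $f$ is a proper embedding. The pull-back of the K\"ahler form is
\[
\sum_jx_j\,dx_j\wedge\<a_j,dt\>-\sum_adq_a\wedge dt_a=0 .
\]
Hence $f$ is Lagrangian and, being minimal, is area-minimizing.

At the origin the tangent space is $\R^p\times i\R^k$, which we identify with $\R^p\oplus\R^k$. The normal space is $i\R^p\times\R^k$. For $\omega,\omega'\in\R^k$,
\[
\alpha(e_j,e_l)=-\delta_{jl}(0,a_j),\qquad
\alpha(e_j,\omega)=\<a_j,\omega\>(ie_j,0),\qquad
\alpha(\omega,\omega')=0 .
\]
These vectors span the normal space. The shape operators in the directions of $\{0\}\times\R^k$ have common kernel $E=\R^k$. The one in the direction of $(ie_j,0)$ is $e_j\otimes a_j+a_j\otimes e_j$. By Lemma~\ref{le:split}, $f$ does not split.

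If $p\geq k+1$, we may take for $a_1,\dots,a_k$ the standard basis of $\R^k$, and $a_j=-(a_1+\dots+a_k)/(p-k)$ for $j>k$. The choice $k=1$ gives examples in all dimensions $m\geq3$. Conversely, a helix of angle $0$ or $\pi/2$ splits, and for the other angles Lemma~\ref{le:bochner} excludes $m\leq2$.
\end{proof}

The immersion \eqref{eq:first} is the case $k=1$, $p=2$. It has codimension three and is a helix of angle $\pi/4$ for two orthogonal directions. The next result shows that this cannot happen in codimension two.

\begin{proposition}\label{prop:codim2}
Let $f\colon M^m\to\R^{m+2}$ be a minimal helix of angle $\pi/4$ with respect to each of two orthonormal vectors $d_1$ and $d_2$. Then some nonzero constant vector is everywhere tangent to $f$.
\end{proposition}

\begin{proof}
Write $T_i=d_i^T$ and $\eta_i=d_i^\perp$. All four vectors have squared length $1/2$, and $\<T_1,T_2\>=-\<\eta_1,\eta_2\>$. If $\eta_1$ and $\eta_2$ are everywhere linearly dependent, then $\eta_2=\pm\eta_1$ and $d_1\mp d_2$ is tangent.

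Otherwise, consider the open set where they are independent. There, the component of $\eta_2$ orthogonal to $\eta_1$ and the component of $T_1$ orthogonal to $T_2$ have the same squared length $\delta>0$. Since $A_{\eta_1}T_1=0$, the vector $\alpha(X,T_1)$ is orthogonal to $\eta_1$. As the normal space is a plane,
\[
\delta\,\|\alpha(X,T_1)\|^2=\<A_{\eta_2}T_1,X\>^2 .
\]
Using \eqref{eq:bochner} and $A_{\eta_2}T_2=0$, we obtain
\[
\delta\,\|A_{\eta_1}\|^2=\|A_{\eta_2}T_1\|^2\leq\delta\,\|A_{\eta_2}\|_{\rm op}^2 ,
\]
where $\|\cdot\|_{\rm op}$ is the operator norm. The same holds with the indices exchanged. A nonzero traceless symmetric operator has operator norm strictly smaller than its Hilbert--Schmidt norm, so $A_{\eta_1}=A_{\eta_2}=0$. Thus $f$ is totally geodesic on an open set, and hence everywhere by analyticity.
\end{proof}

\subsection{The case of normal bundles}

Given an isometric immersion $\varphi\colon\Sigma\to\R^n$ with normal bundle $N\Sigma$, consider
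\[
F\colon N\Sigma\to\R^n\times\R^n,\qquad F(x,\xi)=(\varphi(x),\xi).
\]
Harvey and Lawson \cite{hl} showed that $F$ is a Lagrangian immersion, and that it is minimal if and only if $\varphi$ is \emph{austere}. This means that the eigenvalues of each $A_\xi$ are symmetric about zero, or equivalently that $\operatorname{tr}A_\xi^{\,j}=0$ for all odd $j$. The constant ratio property is expressed by a condition of the same kind.

\begin{theorem}\label{thm:normal}
Let $e\in\R^n$ be a unit vector. Then $F$ is a helix with respect to $(e,e)/\sqrt2$ if and only if
\begin{equation}\label{eq:odd}
\<A_\xi^{\,j}e^T,e^T\>=0\qquad\text{for all $\xi\in N\Sigma$ and all odd $j$.}
\end{equation}
In that case the angle is $\pi/4$.

For a surface in $\R^3$, the immersion $F$ is a minimal helix with respect to $(e,e)/\sqrt2$ if and only if the surface is an open part of a plane, or of a helicoid whose axis is parallel to $e$.
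\end{theorem}

\begin{proof}
Write $A=A_\xi$ and $T=e^T$. The tangent space of $F$ at $(x,\xi)$ is the orthogonal sum of $\{(X,-AX):X\in T_x\Sigma\}$ and $\{0\}\times N_x\Sigma$. The projection of $(e,e)$ onto it therefore has squared length
\[
\big\<(I+A^2)^{-1}(I-A)T,(I-A)T\big\>+\|e^\perp\|^2
=1-2\big\<(I+A^2)^{-1}AT,T\big\>.
\]
This equals $1$ when $\xi=0$. So it is constant if and only if the last term vanishes for every $\xi$. Replacing $\xi$ by $s\xi$ and expanding in powers of $s$, we see that this is equivalent to \eqref{eq:odd}.

A surface in $\R^3$ is austere if and only if it is minimal. In that case $A^2$ is a multiple of the identity, and \eqref{eq:odd} reduces to $\alpha(T,T)=0$. Suppose this holds. If $T$ vanishes identically, the surface is planar. Otherwise, where $T\neq0$, minimality implies that the level curves of $\<\varphi,e\>$ are asymptotic as well. Their curvature vectors are then multiples of $T$. Being also orthogonal to $e$, they vanish. The surface is thus ruled by lines orthogonal to $e$, and by Catalan's theorem it is part of a plane or of a helicoid with axis parallel to $e$. Conversely, these surfaces satisfy $\alpha(T,T)=0$.
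\end{proof}

\begin{remark}
The normal bundle of the helicoid is parametrized by
\[
(\rho e^{it},\,t;\;i\lambda e^{it},\,-\rho\lambda).
\]
The substitution $u=(\rho+\lambda)/\sqrt2$, $v=(\rho-\lambda)/\sqrt2$ shows that it is congruent to \eqref{eq:first}.

Theorem~\ref{thm:normal} also applies to the helicoids of Choe and Hoppe \cite{ch}, with $e=\partial/\partial t$. These are the hypersurfaces
\[
\{(z,t)\in\C^l\times\R:\ z\neq0,\ \Phi(z,t)=0\},\qquad
\Phi=\operatorname{Im}\Big(e^{-2it}\sum_jz_j^2\Big).
\]
By screw invariance, it suffices to consider a point $(x+iy,0)$, where $\<x,y\>=0$. Choose $R\in O(l)$ with $Rx=x$ and $Ry=-y$. The isometry $(z,t)\mapsto(R\bar z,-t)$ fixes this point and changes the signs of $\Phi$ and of $e$. Its differential therefore conjugates the shape operator to its negative and sends $e^T$ to $-e^T$. This proves both austerity and \eqref{eq:odd}.
\end{remark}

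\section{Minimal helices of arbitrary angle}

Other angles can be obtained from the preceding examples by adding a line to the submanifold or to the ambient space, but the resulting helices split. We now show that all angles occur without splitting.

\begin{theorem}\label{thm:angles}
Let $\theta_1,\dots,\theta_k\in(0,\pi/2)$ and $m\geq6k$. Then there are a proper minimal embedding $f\colon\R^m\to\R^{2m}$ that does not split and orthonormal vectors $d_1,\dots,d_k\in\R^{2m}$ such that
\begin{equation}\label{eq:angles}
\<d_i^T,d_j^T\>=\delta_{ij}\cos^2\theta_i
\end{equation}
at every point.

In particular, for every $\theta\in(0,\pi/2)$ and every $m\geq6$, there is a complete minimal helix of dimension $m$ and angle $\theta$ that does not split.
\end{theorem}

We begin with a way of deforming products of minimal helices.

\begin{lemma}\label{le:shear}
For $1\leq i\leq r$, let
\[
f_i=(\phi_i,\sigma_i\cos\beta_i)\colon M_i\to\R^{n_i}\times\R
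\]
be a minimal helix of angle $\beta_i<\pi/2$ with respect to the last coordinate direction, so that $\|\grad\sigma_i\|=1$. Let $G$ be a positive definite symmetric $r\times r$ matrix with $G_{ii}=1$ for all $i$. Suppose that
\begin{equation}\label{eq:L}
G^{-1}-\diag(\sin^2\beta_1,\dots,\sin^2\beta_r)=L^tL
\end{equation}
for some invertible matrix $L$, and put $\sigma=(\sigma_1,\dots,\sigma_r)$. Then
\[
f=(\phi_1,\dots,\phi_r,L\sigma)\colon M_1\times\dots\times M_r\to\R^{n_1+\dots+n_r}\times\R^r
\]
is a minimal immersion. In the induced metric, the gradients of the $\sigma_i$ have Gram matrix $G$, and those of the last $r$ components of $f$ have Gram matrix $LGL^t$.
\end{lemma}

\begin{proof}
Using the flow of $\grad\sigma_i$, write $M_i$ locally as the product of an interval and a level set of $\sigma_i$. Its metric takes the form $d\sigma_i^2+g_i$, where $g_i$ is a metric on the level set that depends on $\sigma_i$. Since $\sigma_i$ is harmonic, the volume element of $g_i$ does not depend on $\sigma_i$. Hence the Laplacian of $M_i$ is $\partial^2/\partial\sigma_i^2+\Delta_{g_i}$.

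The map $\phi_i$ pulls the Euclidean metric back to $\sin^2\beta_i\,d\sigma_i^2+g_i$. By \eqref{eq:L}, the metric induced by $f$ is
\[
\sum_{i,j}(G^{-1})_{ij}\,d\sigma_i\,d\sigma_j+\sum_ig_i .
\]
This proves that $f$ is an immersion and gives the two Gram matrices. The volume element of this metric is independent of $\sigma$, so its Laplacian is
\[
\sum_{i,j}G_{ij}\frac{\partial^2}{\partial\sigma_i\partial\sigma_j}+\sum_i\Delta_{g_i}.
\]
Because $G_{ii}=1$, this operator agrees with the Laplacian of $M_i$ on functions that depend only on the factor $M_i$. Therefore all $\phi_i$ and $\sigma_i$ are harmonic, and $f$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angles}]
If all the $\theta_i$ are equal to $\pi/4$, take the embedding of Corollary~\ref{cor:slag} and an orthonormal basis of $Q_+$. Then \eqref{eq:angles} follows by polarization. Assume from now on that some $\theta_i$ differs from $\pi/4$.

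\smallskip
\emph{Choice of $G$.} Let $D=\diag(\cos2\theta_1,\dots,\cos2\theta_k)$, so that $D\neq0$. Each entry of $UDV$ is a real analytic function of $(U,V)\in SO(k)\times SO(k)$ that does not vanish identically. We can thus choose $U$ and $V$ so that all entries of $K=UDV$ are nonzero. Put $r=2k$ and
\[
G=\begin{pmatrix}I&K\\K^t&I\end{pmatrix}.
\]
The eigenvalues of $G$ are $1\pm\cos2\theta_i$, and they lie in $(0,2)$. Hence $G$ is positive definite, and $G^{-1}-\frac12I=L^tL$ for some invertible $L$.

\smallskip
\emph{The immersion.} Write $m=m_1+\dots+m_r$ with all $m_i\geq3$. For each $i$, let $f_i$ be an embedding \eqref{eq:slag} of dimension $m_i$ with a single parameter $t_i\in\R$. Denote its other variables by $x_{ij}$, its weights by $a_{ij}\neq0$, and put $q_i=\frac12\sum_ja_{ij}x_{ij}^2$. After a rotation of the last complex coordinate, $f_i=(\phi_i,\sigma_i/\sqrt2)$, where
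\[
\sigma_i=t_i-q_i,\qquad
\phi_i=\Big(\big(x_{ij}e^{\sqrt{-1}\,a_{ij}t_i}\big)_j\,,\ \frac{t_i+q_i}{\sqrt2}\Big).
\]
Lemma~\ref{le:shear}, with all $\beta_i=\pi/4$, gives a minimal immersion $f\colon\R^m\to\R^{2m}$. It is the composition of $f_1\times\dots\times f_r$ with an invertible linear map, so it is a proper embedding.

\smallskip
\emph{The angles.} The constant symmetric matrix $LGL^t$ is conjugate to $GL^tL=I-\frac12G$. Its eigenvalues are therefore $\cos^2\theta_i$ and $\sin^2\theta_i$, $1\leq i\leq k$. Let $d_1,\dots,d_k\in\R^r$ be orthonormal eigenvectors for the eigenvalues $\cos^2\theta_i$. By the last assertion of Lemma~\ref{le:shear}, they satisfy \eqref{eq:angles}.

\smallskip
\emph{The immersion does not split.} We apply Lemma~\ref{le:split} at the origin. Let $e_{ij}$ be the real unit vector of the complex coordinate of $\phi_i$ with index $j$, let $\varepsilon_i$ be the unit vector of the last coordinate of $\phi_i$, and let $\ell_i\in\R^r$ be the $i$-th column of $L$. At the origin,
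\[
\frac{\partial f}{\partial x_{ij}}=e_{ij},\qquad
\frac{\partial f}{\partial t_i}=\frac{\varepsilon_i}{\sqrt2}+\ell_i ,
\]
and the only nonzero second derivatives are
\[
\frac{\partial^2f}{\partial x_{ij}\partial t_i}=\sqrt{-1}\,a_{ij}e_{ij},\qquad
\frac{\partial^2f}{\partial x_{ij}^2}
=a_{ij}\Big(\frac{\varepsilon_i}{\sqrt2}-\ell_i\Big)
=a_{ij}\Big(\sqrt2\,\varepsilon_i-\frac{\partial f}{\partial t_i}\Big).
\]
Since $L$ is invertible, the $m$ vectors $\sqrt{-1}\,e_{ij}$ and $\varepsilon_i$ are linearly independent modulo the tangent space. Hence the values of $\alpha$ span the normal space, and the quadratic forms
\[
\sum_ja_{ij}\,dx_{ij}^2\qquad\text{and}\qquad dx_{ij}\,dt_i
\]
all correspond to shape operators.

The forms of the first kind have as common kernel the span $E$ of the vectors $\partial/\partial t_i$, which is the orthogonal complement of the $e_{ij}$. Those of the second kind give the operators $e_{ij}\otimes\tau_i+\tau_i\otimes e_{ij}$, where $\tau_i=\grad t_i$. At the origin $dt_i=d\sigma_i$, so the $\tau_i$ form a basis of $E$ with Gram matrix $G$. As no entry of $K$ vanishes, they cannot be divided into two mutually orthogonal parts. By Lemma~\ref{le:split}, $f$ does not split.
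\end{proof}

\section{The case of Killing vector fields}

When all the angles in Theorem~\ref{thm:angles} are equal, the submanifold makes the same angle with every nonzero vector of a $k$-plane. It then has the constant ratio property with respect to every vector field with values in that plane.

This applies to any Killing vector field of $\R^k$, extended to $\R^k\times\R^{n-k}$ with zero second component. Examples are the generators $x_i\partial_{x_j}-x_j\partial_{x_i}$ of rotations, treated in Section~7 of \cite{mtv}, and the generators of screw motions. Such a field extends further, in the same way, to an elliptic or parabolic Killing vector field of the half-space model $\Hy^{n+1}=\R^n\times(0,\infty)$.

\begin{corollary}\label{cor:killing}
Let $\mathcal K$ be a nonzero Killing vector field of $\R^k$, let $\theta\in(0,\pi/2)$, and let $m\geq6k$ and $n=2m$.
\begin{itemize}
\item[(i)] There is a proper minimal embedding $\R^m\to\R^n$ that does not split and that makes the constant angle $\theta$ with $\mathcal K$ wherever $\mathcal K\neq0$.
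\item[(ii)] There is a proper minimal embedding $\R^{m+1}\to\Hy^{n+1}$, contained in no totally geodesic hypersurface, that makes the constant angle $\theta$ with $\mathcal K$ wherever $\mathcal K\neq0$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take $f$ as in Theorem~\ref{thm:angles} with all $\theta_i=\theta$, and identify $\R^k$ with the span of $d_1,\dots,d_k$.

For (ii), consider $\tilde f(x,s)=(f(x),s)$, $s>0$. It is minimal for the Euclidean metric, and the gradient of the conformal factor of the hyperbolic metric is tangent to it. Hence it is minimal in $\Hy^{n+1}$. Its angle with $\mathcal K$ is $\theta$ in the Euclidean metric, and so also in the hyperbolic one, by the conformal invariance of the constant ratio property (Lemma~3 of \cite{mtv}).

The image of $\tilde f$ is a union of vertical half-lines, so it lies in no hemisphere. It lies in no vertical hyperplane because $f$ does not split.
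\end{proof}

Our constructions do not apply to the radial vector field of $\R^n$. We do not know whether a minimal submanifold with the constant ratio property with respect to that field must be part of a cone.

\end{document}
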